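\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vy}{\vc{y}}
\newcommand{\vz}{\vc{z}}
\newcommand{\vg}{\vc{g}}
\newcommand{\vV}{\vc{V}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
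\newcommand{\intO}[1]{\int_{\Omega} #1 \dx}
\newcommand{\nA}[1]{\| #1 \|_{\A}}
\newcommand{\nB}[1]{\| #1 \|_{*}}

\begin{document}

\title{Global regularity for the compressible Navier--Stokes system with critical hyperviscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the isentropic compressible Navier--Stokes system on the torus of dimension $d=2,3$, with adiabatic exponent $\gamma>1$ and an additional dissipation $(-\Del)^\alpha$, $\alpha<1+\frac d2$. We show that regular data of arbitrary size and positive density generate a unique global strong solution whenever $\alpha\geq\frac{d+2}{4}+\frac{d}{4\gamma}$. The endpoint, which is included, is the exponent that makes the energy scale invariant. This is the compressible counterpart of J.-L.~Lions' theorem on hyperviscous incompressible flows.
\end{abstract}

\section{Introduction}
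\label{i}

A strong solution of the compressible Navier--Stokes system exists for a short time, but in three dimensions it need not exist forever. Merle et al.\ \cite{MRRS} constructed smooth flows whose density and velocity become infinite in finite time, and Cao-Labora et al.\ \cite{CGSS} did so under periodic boundary conditions. We ask how much additional dissipation rules out singularities for all data.

Let $\Omega=(\mathbb{R}/2\pi\mathbb{Z})^d$, $d=2,3$. The density $\vr=\vr(t,x)$ and the velocity $\vu=\vu(t,x)$ obey the \emph{hyperviscous Navier--Stokes system}:
\begin{mdframed}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0, \label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p&=\Div\mathbb{S}(\Ds\vu)-\nu(-\Del)^\alpha\vu,\quad \nu>0,\ \alpha>1. \label{i2}
\end{align}
\end{mdframed}
Here $\Ds\vu$ is the symmetric part of $\Grad\vu$, and
\begin{equation}\label{i3}
p=\vr^\gamma,\ \gamma>1,\qquad
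\mathbb{S}(\Ds\vu)=2\mu\Big(\Ds\vu-\frac1d\Div\vu\,\mathbb{I}\Big)+\eta\,\Div\vu\,\mathbb{I},\ \ \mu,\eta\geq0,
\end{equation}
with constant coefficients. The motion starts from a state without vacuum:
\begin{mdframed}
\begin{equation}\label{i4}
\vr(0,\cdot)=\vr_0>0,\qquad \vu(0,\cdot)=\vu_0 .
\end{equation}
\end{mdframed}

For incompressible fluids the question has a classical answer. J.-L.~Lions \cite{JLL} proved global regularity for $\alpha\geq\frac{d+2}{4}$, the endpoint being the exponent for which the energy is scale invariant. Tao \cite{Tao} improved this by a logarithm, and Fang and Zi \cite{FaZi} studied incompressible fluids of variable density.

For compressible fluids, higher order viscosity appears in the theory of multipolar fluids, see Ne\v cas, Novotn\'y, and \v Silhav\'y \cite{NNS}. The large data regularity results known to us in this setting rest on the embedding $H^\alpha\subset W^{1,\infty}$. It requires $\alpha>1+\frac d2$, and then the energy alone bounds $\Grad\vu$ in $L^2(0,T;L^\infty)$. The results of Vaigant and Kazhikhov \cite{VaKa} and their successors, most recently Li, Liang, and Ye \cite{LLY}, use a different mechanism. They concern planar flows whose bulk viscosity grows with the density.

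Scaling suggests that much less than $\alpha>1+\frac d2$ should suffice. If $\mu=\eta=0$, the equations are invariant under
\[
\vr\mapsto\ell^{\sigma}\vr(\ell^{1+\theta}t,\ell x),\quad
\vu\mapsto\ell^{\theta}\vu(\ell^{1+\theta}t,\ell x),\qquad
\sigma=\frac{2(2\alpha-1)}{\gamma+1},\quad \theta=\frac{\gamma-1}{2}\,\sigma,
\]
cf.\ Lei and Xin \cite{LeXi} for $\alpha=1$. The energy is multiplied by $\ell^{\gamma\sigma-d}$, so it is invariant exactly when $\alpha$ equals
\begin{equation}\label{i5}
\alpha_\gamma=\frac{d+2}{4}+\frac{d}{4\gamma}.
\end{equation}
This number tends to Lions' exponent as $\gamma\to\infty$. To the best of our knowledge, global regularity for large data has been open for every $\alpha<1+\frac d2$. Our aim is to prove it for all $\alpha_\gamma\leq\alpha<1+\frac d2$.

We start from the scheme by which Basari\'c, Feireisl, and Mizerov\'a \cite{BFM} obtained \emph{conditional} regularity for the Navier--Stokes--Fourier system. The momentum equation is tested by the material derivative of the velocity, following Hoff \cite{Hoff}. The velocity is split as $\vu=\vv+\vw$, with $\vv$ generated by the pressure, following Sun, Wang, and Zhang \cite{SWZ}. The nonlinear terms are then interpolated between the resulting dissipation and a lower order quantity. In \cite{BFM} this quantity is assumed to be bounded. Here we control it by the data.

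The main obstacle is that hyperviscosity destroys the local damping of the density. For $\alpha=1$, $\Div\vv$ is essentially $p$, and a dense region expands under its own pressure. For $\alpha>1$, $\Div\vv$ is only a Riesz potential of $p$. We replace the local damping by a property of the Riesz energy of the pressure: up to lower order terms, the flow of $\vv$ cannot increase it. The reason is a pointwise inequality for triples of points, combined with a numerical relation between $\gamma$ and $\alpha$ that holds throughout the range $\alpha\geq\alpha_\gamma$.

Section \ref{M} contains the local theory and the main theorem. After recalling the energy balance in Section \ref{e}, we study the decomposition and the Riesz energy of the pressure in Section \ref{v}. Section \ref{g} gives the estimate of the material derivative, which at that stage is still conditional. The condition is removed in Section \ref{s}. Bounds for the density and for higher derivatives follow in Sections \ref{d} and \ref{f}.

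\section{Strong solutions, main result}
\label{M}

We write $H^s=W^{s,2}(\Omega)$ and collect the viscous terms in the operator
\[
\A\vz=\nu(-\Del)^\alpha\vz-\Div\mathbb{S}(\Ds\vz).
\]
Its Fourier symbol is the even, symmetric matrix
\[
\mathbb{A}(k)=(\nu|k|^{2\alpha}+\mu|k|^2)\mathbb{I}+\lambda\,k\otimes k,\qquad \lambda=\eta+\frac{d-2}{d}\mu\geq0 .
\]
Since $\alpha>1$, the seminorm $\nA{\vz}=(\intO{\A\vz\cdot\vz})^{1/2}$ is equivalent to $\|(-\Del)^{\alpha/2}\vz\|_{L^2}$.

Fix an integer $m\geq2$. The data satisfy
\begin{equation}\label{M1}
\vr_0\in H^{m+1},\quad \min_\Omega\vr_0>0,\quad \vu_0\in H^{m+\alpha},
\end{equation}
and we set $\mathcal{D}_0=\|\vr_0\|_{H^{m+1}}+\|\vu_0\|_{H^{m+\alpha}}+\|1/\vr_0\|_{L^\infty}$. A \emph{strong solution} on $[0,T]$ is a solution in the class
\begin{equation}\label{M2}
\begin{gathered}
\vr\in C([0,T];H^{m+1}),\quad \vr>0,\\
\vu\in C([0,T];H^{m+\alpha})\cap L^2(0,T;H^{m+2\alpha}),\quad \partial_t\vu\in L^2(0,T;H^m).
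\end{gathered}
\end{equation}

\subsection{Local existence}

The local theory is standard. We include the argument because we know of no reference for this operator.

\begin{Theorem}[{\bf Local existence}]\label{TL}
Let $\alpha>1$, $\gamma>1$, and let \eqref{M1} hold. Then \eqref{i1}--\eqref{i4} has a unique strong solution on an interval $[0,T]$, where $T>0$ depends on the data only through an upper bound for $\mathcal{D}_0$.
\end{Theorem}

\begin{proof}
Let $T\leq1$. For integers $0\leq j\leq m$ put
\[
\|\vu\|_{j,T}^2=\sup_{[0,T]}\|\vu\|^2_{H^{j+\alpha}}+\int_0^T\big(\|\vu\|^2_{H^{j+2\alpha}}+\|\partial_t\vu\|^2_{H^j}\big)\dt .
\]
For a given positive $\vr\in C([0,T];H^{m+1})$, the linear problem $\vr\,\partial_t\vu+\A\vu=\vc{f}$ is uniquely solvable, and
\begin{equation}\label{M3}
\|\vu\|_{j,T}\leq c\big(\|\vu(0)\|_{H^{j+\alpha}}+\|\vc{f}\|_{L^2(0,T;H^j)}\big),
\end{equation}
with $c$ depending on $\min\vr$ and $\sup_t\|\vr\|_{H^{m+1}}$. To see this, apply $\partial^\beta$, $|\beta|\leq j$, to the Fourier--Galerkin approximation and test by $\partial^\beta\partial_t\vu$. For $\beta\neq0$ the commutator $[\partial^\beta,\vr]\partial_t\vu$ is bounded in $L^2$ by $c\|\partial_t\vu\|_{H^{|\beta|-1}}$, so induction on $j$ applies. The norm in $H^{j+2\alpha}$ is then read off from the equation.

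Given $\tilde\vu$ with $\tilde\vu(0)=\vu_0$ and $\|\tilde\vu\|_{m,T}\leq M$, let $\vr$ solve \eqref{i1} with velocity $\tilde\vu$. Let $\vu$ solve the linear problem with $\vu(0)=\vu_0$ and $\vc{f}=-\vr\tilde\vu\cdot\Grad\tilde\vu-\Grad p(\vr)$. We have $\int_0^T\|\tilde\vu\|_{H^{m+2}}\dt\leq M\sqrt T$. For small $T$ the usual transport estimates therefore give $\vr\geq\frac12\min\vr_0$ and $\|\vr\|_{H^{m+1}}\leq2\|\vr_0\|_{H^{m+1}}$, and $\vc{f}$ is bounded in $L^\infty(0,T;H^m)$. By \eqref{M3}, the map $\tilde\vu\mapsto\vu$ preserves this set if $M=M(\mathcal{D}_0)$ is large and $T$ is small.

For two velocities $\tilde\vu_1,\tilde\vu_2$, the continuity equation gives
\[
\sup_{[0,T]}\|\vr_1-\vr_2\|_{H^1}\leq c(M)\sqrt T\,\|\tilde\vu_1-\tilde\vu_2\|_{0,T}.
\]
The difference $\vu_1-\vu_2$ solves the linear problem with density $\vr_1$ and right-hand side $\vc{f}_1-\vc{f}_2-(\vr_1-\vr_2)\partial_t\vu_2$. Its norm in $L^2(0,T;L^2)$ is at most $c(M)\sqrt T\|\tilde\vu_1-\tilde\vu_2\|_{0,T}$. By \eqref{M3} with $j=0$, the map is a contraction in $\|\cdot\|_{0,T}$ for small $T$. This gives existence, and the same estimate gives uniqueness.
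\end{proof}

\subsection{Global regularity}

Our main result is the following.

\begin{mdframed}
\begin{Theorem}[{\bf Global regularity}]\label{MT}
Let $d=2,3$, $\gamma>1$, $\nu>0$, $\mu,\eta\geq0$, and
\begin{equation}\label{M4}
\frac{d+2}{4}+\frac{d}{4\gamma}\leq\alpha<1+\frac d2 .
\end{equation}
Then for all data in the class \eqref{M1}, the problem \eqref{i1}--\eqref{i4} has a unique strong solution on $[0,T]$ for every $T<\infty$. If the data are smooth, so is the solution.
\end{Theorem}
\end{mdframed}

Let $D_t=\partial_t+\vu\cdot\Grad$ denote the material derivative.

\begin{Proposition}[{\bf A priori bounds}]\label{PT}
Assume \eqref{M4}, and let $(\vr,\vu)$ be a strong solution on $[0,T]$. Then
\begin{equation}\label{M5}
\sup_{[0,T]}\big(\|\vr\|_{L^\infty}+\nA{\vu}\big)+\int_0^T\big(\|\sqrt\vr D_t\vu\|^2_{L^2}+\|\Grad\vu\|^2_{L^\infty}\big)\dt
\leq c\big(T,\|\vr_0\|_{L^\infty},\|\vu_0\|_{H^\alpha}\big),
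\end{equation}
\begin{equation}\label{M6}
\sup_{[0,T]}\big(\|\vr\|_{H^{m+1}}+\|\vu\|_{H^{m+\alpha}}+\|1/\vr\|_{L^\infty}\big)\leq c(T,\mathcal{D}_0),
\end{equation}
where the right-hand sides are nondecreasing functions of their arguments.
\end{Proposition}

By \eqref{M6}, Theorem \ref{TL} can be applied repeatedly with a uniform time step on any bounded interval. Since $m$ is arbitrary and solutions are unique, smooth data give smooth solutions. Thus it remains to prove Proposition \ref{PT}.

\begin{Remark}
For $d=3$ the lower bound in \eqref{M4} is $\frac54+\frac{3}{4\gamma}<2$. The case $\alpha=2$ of bipolar fluids is therefore covered for every $\gamma>1$. For $d=2$ the lower bound is $1+\frac1{2\gamma}$, so any fixed $\alpha\in(1,2)$ suffices if $\gamma$ is large enough. The constant in \eqref{M5} does not depend on $\min\vr_0$.
\end{Remark}

\begin{Remark}
The exponent $\alpha_\gamma$ is the threshold dictated by the energy. We do not claim that singularities occur for every smaller $\alpha$, and we do not treat domains with boundary.
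\end{Remark}

\section{Energy estimates}
\label{e}

The total momentum is conserved and the system is Galilean invariant. We may therefore assume
\begin{equation}\label{e1}
\intO{\vr\vu}=0\quad\mbox{for all }t .
\end{equation}
The equations can be written as
\begin{equation}\label{e2}
\vr D_t\vu+\Grad p+\A\vu=0,\qquad \partial_tp+\Div(p\vu)=-(\gamma-1)p\,\Div\vu .
\end{equation}
Testing the first one by $\vu$ gives
\begin{equation}\label{e3}
\intO{\Big(\frac12\vr|\vu|^2+\frac{p}{\gamma-1}\Big)(\tau,\cdot)}+\int_0^\tau\nA{\vu}^2\dt=E_0,
\end{equation}
where $E_0$ is the initial energy. In Sections \ref{v}--\ref{s}, the constants $c$ and those hidden in $\lesssim$ depend only on the parameters of the system and on an upper bound for $E_0$. In particular, $\|p\|_{L^1}\lesssim1$.

The exponent
\[
a=d+2-2\alpha
\]
will be used throughout. Hypothesis \eqref{M4} says that $0<a\leq1+\frac{d(\gamma-1)}{2\gamma}$; in particular $a<d$. It implies
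\begin{equation}\label{e4}
a\,(a-1)^+<2(\gamma-1)(d-a).
\end{equation}
Indeed, $(a-1)^+\leq\frac{d(\gamma-1)}{2\gamma}$ and $d-a\geq\frac{\gamma(d-2)+d}{2\gamma}$, so it is enough to have $ad<2\gamma(d-2)+2d$. For $d=2$ this follows from $a<2$, and for $d=3$ from $a<\frac52$.

\section{Velocity decomposition}
\label{v}

As in \cite{SWZ} and \cite{BFM}, we write
\begin{equation}\label{v1}
\vu=\vv+\vw,\qquad \A\vv=-\Grad p,\quad \intO{\vv}=0,\qquad \A\vw=-\vr D_t\vu .
\end{equation}
Then $\vv=\vV*p$, where the periodic kernel $\vV$ has the symbol $-ik/(\nu|k|^{2\alpha}+(\mu+\lambda)|k|^2)$, $k\neq0$.

For $x\in\Omega$, let $|x|$ be the distance to the origin. Fix a smooth nonincreasing function $\chi\geq0$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. We define
\begin{equation}\label{v2}
K(x)=\chi(|x|)\,|x|^{-a},\qquad \Phi=K*p,\qquad \PP(t)=3+\intO{p\,\Phi}.
\end{equation}
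Thus $\PP$ is a Riesz energy of the pressure, normalized so that $\log\PP\geq1$.

\subsection{The kernel}

We begin with an elementary inequality. Its first step is an identity familiar from the theory of the $p$-Laplacian.

\begin{Lemma}\label{L1}
For $a>0$ and $X,Y\in\mathbb{R}^d\setminus\{0\}$,
\[
\Big(\frac{X}{|X|^a}-\frac{Y}{|Y|^a}\Big)\cdot(X-Y)\geq-\frac{(a-1)^+}{2}\big(|X|^{-a}+|Y|^{-a}\big)|X-Y|^2 .
\]
\end{Lemma}

\begin{proof}
Let $r=|X|\geq s=|Y|$. The left-hand side equals
\[
\frac12(r^{-a}+s^{-a})|X-Y|^2-\frac12(s^{-a}-r^{-a})(r^2-s^2).
\]
Writing $r/s=e^{2\tau}$ and using the concavity of $\tanh$ on $[0,\infty)$, we get
\[
\frac{s^{-a}-r^{-a}}{s^{-a}+r^{-a}}=\tanh(a\tau)\leq\max\{a,1\}\tanh\tau=\max\{a,1\}\frac{r-s}{r+s}.
\]
Hence $(s^{-a}-r^{-a})(r^2-s^2)\leq\max\{a,1\}(r^{-a}+s^{-a})(r-s)^2$, and $r-s\leq|X-Y|$.
\end{proof}

\begin{Lemma}\label{L2}
We have $|\Grad\vV(x)|\lesssim|x|^{-a}$. Moreover, there is $c_0>0$ such that for every $\delta>0$,
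\begin{align}
\Div\vV&\geq\big(c_0(d-a)-\delta\big)K-c_\delta, \label{v3}\\
-\big(\vV(X+h)-\vV(X)\big)\cdot h&\leq\Big[\Big(\frac{c_0(a-1)^+}{2}+\delta\Big)\big(K(X+h)+K(X)\big)+c_\delta\Big]|h|^2 \label{v4}
\end{align}
whenever $X$ and $X+h$ are nonzero in $\Omega$ and $|h|\leq1$.
\end{Lemma}

\begin{proof}
We use the following standard fact, see \cite[Chapter VI, \S4]{Stein} together with Poisson summation. If $|\partial^\beta b(\xi)|\leq c_\beta|\xi|^{s-d-|\beta|}$ for $|\xi|\geq\frac12$ and all $\beta$, where $0<s<d$, then $\sum_{k\neq0}b(k)e^{ik\cdot x}$ is an integrable function, smooth off the origin and bounded by $c|x|^{-s}$.

In $\mathbb{R}^d$, the field $x|x|^{-a}$ is a gradient with divergence $(d-a)|x|^{-a}$. The Fourier transform of $|x|^{-a}$ is a positive multiple of $|\xi|^{a-d}=|\xi|^{2-2\alpha}$. Therefore, away from $\xi=0$, the transform of $x|x|^{-a}$ is a positive multiple of $-i\xi|\xi|^{-2\alpha}$. Multiplying the field by a cut-off function, equal to $1$ for $|x|\leq3$ and supported in $|x|<\pi$, changes the transform on $|\xi|\geq\frac12$ by a rapidly decreasing function. The symbol of $\vV$ differs from $-i\xi|\xi|^{-2\alpha}/\nu$ by a symbol of order $3-4\alpha$. Consequently, $\vV$ is smooth off the origin, and for some $c_0>0$,
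\[
\vV(x)=c_0\frac{x}{|x|^a}+\vV_1(x),\qquad |\Grad\vV_1(x)|\lesssim|x|^{-a_1}\quad\mbox{for }0<|x|<3,
\]
where $a_1=\max\{\frac a2,\,a-2(\alpha-1)\}<a$. Since
\[
|x|^{-a}\leq K(x)+c,\qquad |x|^{-a_1}\leq\delta K(x)+c_\delta,
\]
the first two assertions follow.

If $|X|>\frac32$, then $\vV$ is smooth along the segment from $X$ to $X+h$, and \eqref{v4} is clear. Otherwise both points lie in the ball $|x|<3$, and we apply Lemma \ref{L1} to the principal part. For the remainder, join the two points by a radial segment and a circular arc. This path has length at most $3|h|$ and stays outside the ball of radius $\min\{|X|,|X+h|\}$. Hence
\[
|\vV_1(X+h)-\vV_1(X)|\lesssim\big(|X+h|^{-a_1}+|X|^{-a_1}\big)|h|,
\]
and \eqref{v4} follows.
\end{proof}

We convolve \eqref{v3} and \eqref{v4} with $p\geq0$ and use $\|p\|_{L^1}\lesssim1$. For $h=x-y$, $0<|h|\leq1$, this gives
\begin{align}
\Div\vv&\geq\big(c_0(d-a)-\delta\big)\Phi-c_\delta, \label{v5}\\
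-\frac{(\vv(x)-\vv(y))\cdot h}{|h|^2}&\leq\Big(\frac{c_0(a-1)^+}{2}+\delta\Big)\big(\Phi(x)+\Phi(y)\big)+c_\delta . \label{v6}
\end{align}
Also $|\Grad\vv|\lesssim\Phi+1$. As $\nA{\vv}^2=\intO{p\,\Div\vv}$, we deduce
\begin{equation}\label{v7}
\nA{\vv}^2\lesssim\PP\lesssim1+\nA{\vv}^2 .
\end{equation}

\subsection{Evolution of the Riesz energy}

The next lemma replaces the local damping of the density. Its point is that $\vv$ is absent from the right-hand side.

\begin{Lemma}\label{L3}
For a.a.\ $t\in(0,T)$,
\begin{equation}\label{v8}
\ddt\PP\lesssim\big(1+\|\Grad\vw\|_{L^\infty}\big)\PP .
\end{equation}
\end{Lemma}

\begin{proof}
Write $\Grad K(h)=-\kappa(h)\,h/|h|^2$. Since $\chi$ is nonincreasing, $0\leq\kappa\leq aK+c$, and $\kappa$ vanishes for $|h|\geq1$. The pressure equation in \eqref{e2} yields, with $h=x-y$,
\begin{equation}\label{v9}
\ddt\PP=-\int_\Omega\!\int_\Omega p(x)p(y)\,\kappa(h)\frac{(\vu(x)-\vu(y))\cdot h}{|h|^2}\dx\dy-2(\gamma-1)\intO{p\,\Phi\,\Div\vu}.
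\end{equation}
To justify this, replace $|x|^{-a}$ by $(|x|^2+\varepsilon^2)^{-a/2}$ in \eqref{v2}. One can let $\varepsilon\to0$ by dominated convergence, because $\vu$ is Lipschitz and $a<d$.

Insert $\vu=\vv+\vw$ in \eqref{v9}. The terms containing $\vw$ are bounded by $c\|\Grad\vw\|_{L^\infty}\PP$. For the terms containing $\vv$ we use \eqref{v5}, \eqref{v6}, and
\[
\int_\Omega\!\int_\Omega p(x)p(y)K(x-y)\big(\Phi(x)+\Phi(y)\big)\dx\dy=2\intO{p\,\Phi^2}.
\]
They are bounded above by
\[
\Big[a\big(c_0(a-1)^++2\delta\big)-2(\gamma-1)\big(c_0(d-a)-\delta\big)\Big]\intO{p\,\Phi^2}+c_\delta\PP .
\]
By \eqref{e4}, the bracket is negative if $\delta$ is small.
\end{proof}

\subsection{Interpolation inequalities}

For $j\geq0$, let $\Pi_j$ be the Fourier projection onto $2^j\leq|k|<2^{j+1}$. We measure $\vw$ in the Besov seminorm
\[
\nB{\vz}=\sum_{j\geq0}2^{j(1+d/2)}\|\Pi_j\vz\|_{L^2}.
\]
By the Cauchy--Schwarz inequality in each shell, $\|\Grad\vz\|_{L^\infty}\lesssim\nB{\vz}$.

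The first inequality below takes over the role of the Gagliardo--Nirenberg inequality in \cite{BFM}. The second is of Brezis--Gallouet type \cite{BrGa}. Neither requires an upper bound on $\vr$.

\begin{Lemma}\label{L4}
Let $\A\vz=\vr\vg$ at a fixed time, with $\vg\in L^2$. Then
\begin{align}
\nB{\vz}&\lesssim\|\sqrt\vr\,\vg\|_{L^2}+\PP^{1/2}\nA{\vz}, \label{v10}\\
\nB{\vz}&\lesssim(\log\PP)^{1/2}\,\|\sqrt\vr\,\vg\|_{L^2}. \label{v11}
\end{align}
\end{Lemma}

\begin{proof}
Put $G=\|\sqrt\vr\,\vg\|_{L^2}$, and let $J$ be the least integer with $2^{Ja}\geq\PP$.

\emph{High frequencies.} Let $\omega$ be a smooth even probability density supported in $|x|\leq\frac14$. For $R=2^{-j}$, set $\omega_R=R^{-d}\omega(\cdot/R)$. The multiplier of convolution with $\omega_R$ is at least $\cos\frac12$ on the range of $\Pi_j$. Moreover, $|\omega_R*(\vr\vg)|^2\leq(\omega_R*\vr)\,\omega_R*(\vr|\vg|^2)$. Hence
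\[
\|\Pi_j(\vr\vg)\|_{L^2}\lesssim\|\omega_R*\vr\|_{L^\infty}^{1/2}\,G .
\]
If $x$ and $y$ lie in one ball of radius $R/4$, then $K(x-y)\geq R^{-a}$. So the integral of $p$ over such a ball is at most $(R^a\PP)^{1/2}$. By Jensen's inequality,
\[
\omega_R*\vr\leq(\omega_R*p)^{1/\gamma}\lesssim R^{-d/\gamma}(R^a\PP)^{1/(2\gamma)} .
\]
The lower bound in \eqref{M4} is equivalent to
\begin{equation}\label{v12}
1+\frac d2-2\alpha+\frac{d}{2\gamma}\leq0 .
\end{equation}
Since $\|\Pi_j\vz\|_{L^2}\lesssim2^{-2\alpha j}\|\Pi_j(\vr\vg)\|_{L^2}$, we obtain
\[
\sum_{j\geq J}2^{j(1+d/2)}\|\Pi_j\vz\|_{L^2}\lesssim G\sum_{j\geq J}(2^{-ja}\PP)^{1/(4\gamma)}\lesssim G .
\]

\emph{Low frequencies.} As $1+\frac d2-\alpha=\frac a2>0$, the sum over $j<J$ is at most $c\,2^{Ja/2}\nA{\vz}$. This proves \eqref{v10}.

The same sum is also at most $cJ^{1/2}\|\Grad\vz\|_{H^{d/2}}$, and $J\lesssim\log\PP$. By \eqref{v12}, the Sobolev embedding, and H\"older's inequality,
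\[
\|\Grad\vz\|_{H^{d/2}}\lesssim\|\vr\vg\|_{H^{-d/(2\gamma)}}\lesssim\|\vr\vg\|_{L^{2\gamma/(\gamma+1)}}\leq\|\vr\|_{L^\gamma}^{1/2}G\lesssim G .
\]
This proves \eqref{v11}.
\end{proof}

\section{Estimates of the velocity material derivative}
\label{g}

\subsection{Commutator estimates}

Define
\[
\mathcal{T}(\vu,\vy,\vz)=\intO{\big(\A\vy\cdot(\vu\cdot\Grad\vz)+\A\vz\cdot(\vu\cdot\Grad\vy)\big)} .
\]

\begin{Lemma}\label{L5}
For all vector fields $\vy,\vz\in H^{2+\alpha}\cap H^{2\alpha}$,
\begin{align}
|\mathcal{T}(\vu,\vy,\vz)|&\lesssim\nA{\vu}\nA{\vy}\nB{\vz}, \label{g1}\\
\Big|\intO{\A\vz\cdot D_t\vv}\Big|&\lesssim\nA{\vu}\,\PP^{1/2}\,\nB{\vz}. \label{g2}
\end{align}
\end{Lemma}

\begin{proof}
\emph{Step 1.} For $k_1+k_2+k_3=0$, let $k_{\min}$ and $k_{\max}$ be the least and the greatest of the numbers $|k_i|$. The two greatest ones are within a factor $2$ of each other. We claim that
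\begin{equation}\label{g3}
\sum_{k_1+k_2+k_3=0}k_{\min}\,k_{\max}^{2\alpha}\,|\hat\vu(k_1)||\hat\vy(k_2)||\hat\vz(k_3)|\lesssim\nA{\vu}\nA{\vy}\nB{\vz}.
\end{equation}
Restrict the sum to $2^j\leq|k_3|<2^{j+1}$. We use Young's inequality with one sequence in $\ell^1$ and two in $\ell^2$.

If $|k_3|=k_{\min}$, the weight is at most $c|k_1|^\alpha|k_2|^\alpha|k_3|$. The sum of $|k_3||\hat\vz(k_3)|$ over the shell is at most $c\,2^{j(1+d/2)}\|\Pi_j\vz\|_{L^2}$.

If $|k_1|=k_{\min}$, the weight is at most $c|k_1||k_2|^\alpha2^{j\alpha}$. Since $a>0$,
\[
\sum_{|k_1|<2^{j+1}}|k_1||\hat\vu(k_1)|\lesssim\Big(\sum_{0<|k|<2^{j+1}}|k|^{2-2\alpha}\Big)^{1/2}\nA{\vu}\lesssim2^{ja/2}\nA{\vu},
\]
and $\alpha+\frac a2=1+\frac d2$. The case $|k_2|=k_{\min}$ is symmetric.

In each case we get the bound $c\,\nA{\vu}\nA{\vy}\,2^{j(1+d/2)}\|\Pi_j\vz\|_{L^2}$. Summing over $j$ gives \eqref{g3}.

\emph{Step 2.} Up to a constant factor, the symbol of $\mathcal{T}$ is $\mathbb{A}(k_2)\otimes k_3+\mathbb{A}(k_3)\otimes k_2$. It vanishes if one of the $k_i$ does. If $|k_1|\leq\frac12|k_2|$, then $k_3=-k_2-k_1$ and, since $\mathbb{A}$ is even,
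\[
\mathbb{A}(k_3)=\mathbb{A}(k_2)+O(|k_1||k_2|^{2\alpha-1}).
\]
The leading terms cancel, and the symbol is $O(|k_1||k_2|^{2\alpha})$. If $|k_1|>\frac12|k_2|$, then $k_{\min}\geq\frac12\min\{|k_2|,|k_3|\}$, and each of the two terms is separately $O(k_{\min}k_{\max}^{2\alpha})$. Thus \eqref{g1} follows from \eqref{g3}.

\emph{Step 3.} By \eqref{v1} and \eqref{e2},
\begin{align*}
\intO{\A\vz\cdot\partial_t\vv}&=\intO{\partial_tp\,\Div\vz}=\intO{p\big(\vu\cdot\Grad\Div\vz-(\gamma-1)\Div\vu\,\Div\vz\big)},\\
\intO{\A\vz\cdot(\vu\cdot\Grad\vv)}&=\mathcal{T}(\vu,\vv,\vz)+\intO{\Grad p\cdot(\vu\cdot\Grad\vz)}\\
&=\mathcal{T}(\vu,\vv,\vz)-\intO{p\big(\vu\cdot\Grad\Div\vz+\Grad\vu:\Grad^t\vz\big)} .
\end{align*}
The second derivatives of $\vz$ cancel in the sum:
\[
\intO{\A\vz\cdot D_t\vv}=\mathcal{T}(\vu,\vv,\vz)-\intO{p\big((\gamma-1)\Div\vu\,\Div\vz+\Grad\vu:\Grad^t\vz\big)} .
\]
In the last integral, the mean of $p$ contributes at most $c\nA{\vu}\nB{\vz}$. For the other modes we have $|\hat p(k)|\lesssim|k|^{2\alpha-1}|\hat\vv(k)|$ and $|k_1||k_2|^{2\alpha-1}|k_3|\leq k_{\min}k_{\max}^{2\alpha}$. Hence \eqref{g2} follows from \eqref{g1}, \eqref{g3}, and \eqref{v7}.
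\end{proof}

\subsection{A conditional estimate}

Set
\[
Y(t)=\nA{\vw}^2+\PP .
\]
By \eqref{v7},
\begin{equation}\label{g4}
\nA{\vu}^2\lesssim Y\lesssim1+\nA{\vu}^2+\nA{\vv}^2 .
\end{equation}
We test $\vr D_t\vu=-\A\vw$ by $D_t\vu=\partial_t\vw+\vu\cdot\Grad\vw+D_t\vv$ and obtain
\[
\frac12\ddt\nA{\vw}^2+\intO{\vr|D_t\vu|^2}=-\frac12\mathcal{T}(\vu,\vw,\vw)-\intO{\A\vw\cdot D_t\vv}.
\]
By Lemma \ref{L5} and \eqref{g4}, the right-hand side is at most $cY\nB{\vw}$. Adding \eqref{v8}, we get
\[
\ddt Y+2\intO{\vr|D_t\vu|^2}\lesssim Y\big(1+\nB{\vw}\big).
\]
Inequality \eqref{v10} with $\vg=-D_t\vu$ gives
\begin{equation}\label{g5}
\nB{\vw}\lesssim\|\sqrt\vr D_t\vu\|_{L^2}+Y .
\end{equation}
Therefore, by Young's inequality,
\begin{equation}\label{g6}
\ddt Y+\intO{\vr|D_t\vu|^2}\leq cY^2 .
\end{equation}
So $Y$ stays bounded as long as it is integrable in time. In the incompressible case this integrability is the energy inequality. Here \eqref{e3} controls only the part $\nA{\vu}^2$ of the right-hand side of \eqref{g4}.

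\section{Second energy bound}
\label{s}

To control $\nA{\vv}^2$ we test the momentum equation by $\vv$, in the spirit of the pressure estimates of P.-L.~Lions \cite{PLL}. Since $\intO{\Grad p\cdot\vv}=-\nA{\vv}^2$, this gives
\begin{equation}\label{s1}
\nA{\vv}^2=\ddt B+\intO{\A\vu\cdot\vv}-\intO{\vr\vu\cdot D_t\vv},\qquad B(t)=\intO{\vr\vu\cdot\vv}.
\end{equation}
By \eqref{e1}, the equation $\A\vz=\vr\vu$ has a solution at each time. By \eqref{v11} and \eqref{e3}, it satisfies $\nB{\vz}\lesssim(\log\PP)^{1/2}$. Consequently,
\begin{equation}\label{s2}
|B|=\Big|\intO{\vz\cdot\A\vv}\Big|=\Big|\intO{p\,\Div\vz}\Big|\lesssim(\log Y)^{1/2}.
\end{equation}
Moreover, by \eqref{g2} and \eqref{v7}, the last two terms in \eqref{s1} are bounded by
\[
c\,\nA{\vu}\,\PP^{1/2}(\log\PP)^{1/2}\leq\frac12\nA{\vv}^2+c\big(1+\nA{\vu}^2\log\PP\big).
\]
Thus \eqref{s1} and \eqref{g4} yield, for some constant $c_1>0$,
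\begin{equation}\label{s3}
Y\leq c_1\ddt B+c\big(1+\nA{\vu}^2\big)\log Y .
\end{equation}

By \eqref{g6}, $\ddt\log Y\leq cY$. We insert \eqref{s3}, integrate in time, and use \eqref{s2}:
\[
\log Y(\tau)\leq c\log Y(0)+c\,(\log Y(\tau))^{1/2}+c\int_0^\tau\big(1+\nA{\vu}^2\big)\log Y\dt .
\]
The second term on the right is absorbed by Young's inequality, and $\nA{\vu}^2$ is integrable by \eqref{e3}. Gronwall's lemma bounds $\log Y$. Returning to \eqref{g6} and \eqref{g5}, we conclude that
\begin{equation}\label{s4}
\sup_{[0,T]}Y+\int_0^T\Big(\|\sqrt\vr D_t\vu\|^2_{L^2}+\|\Grad\vw\|^2_{L^\infty}\Big)\dt\leq c\big(T,\|\vr_0\|_{L^\infty},\|\vu_0\|_{H^\alpha}\big).
\end{equation}
Here we used that $E_0$ and $Y(0)$ are bounded in terms of $\|\vr_0\|_{L^\infty}$ and $\|\vu_0\|_{H^\alpha}$.

\section{Estimates of the density}
\label{d}

\subsection{Upper bound and positivity}

By \eqref{v5}, $\Div\vv\geq-c$. Hence
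\[
D_t\log\vr=-\Div\vv-\Div\vw\leq c\big(1+\|\Grad\vw\|_{L^\infty}\big).
\]
Integrating along particle paths and using \eqref{s4}, we obtain an upper bound for $\vr$. As $|x|^{-a}$ is integrable, it follows that $\Grad\vv=\Grad\vV*p$ is bounded. Together with \eqref{s4} and \eqref{g4}, this proves \eqref{M5}.

From now on, constants may depend on $T$ and $\mathcal{D}_0$. Since $\Div\vu$ is bounded in $L^1(0,T;L^\infty)$, the density is also bounded away from zero. Then \eqref{e3} and \eqref{M5} give
\begin{equation}\label{d1}
\sup_{[0,T]}\Big(\|1/\vr\|_{L^\infty}+\|\vu\|_{H^\alpha}\Big)+\int_0^T\|\partial_t\vu\|^2_{L^2}\dt\leq c,
\end{equation}
where we used $\|\vu\cdot\Grad\vu\|_{L^2}\leq\|\vu\|_{L^2}\|\Grad\vu\|_{L^\infty}$.

\subsection{The density gradient}

Since $\alpha>\frac{d+2}{4}$, there is $q\in(d,\infty)$ with $H^{2\alpha-2}\subset L^q$. By \eqref{v1},
\[
\|\Grad\Div\vu\|_{L^q}\leq\|\Div\vV\|_{L^1}\|\Grad p\|_{L^q}+c\|\A\vw\|_{L^2}\lesssim\|\Grad\vr\|_{L^q}+\|\sqrt\vr D_t\vu\|_{L^2}.
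\]
Differentiating \eqref{i1}, we find
\[
\ddt\|\Grad\vr\|_{L^q}\lesssim\big(1+\|\Grad\vu\|_{L^\infty}\big)\|\Grad\vr\|_{L^q}+\|\sqrt\vr D_t\vu\|_{L^2}.
\]
By \eqref{M5} and Gronwall's lemma,
\begin{equation}\label{d2}
\sup_{[0,T]}\|\vr\|_{W^{1,q}}\leq c .
\end{equation}

\section{Final estimates}
\label{f}

We show by induction on $j=1,\dots,m$ that
\[
\mathcal{E}_j=1+\|\vr\|^2_{H^{j+1}}+\sum_{|\beta|\leq j}\nA{\partial^\beta\vu}^2
\]
is bounded on $[0,T]$. By \eqref{d1}, $\|\vu\|^2_{H^{j+\alpha}}\lesssim\mathcal{E}_j$. At step $j$ we already know that $\|\vr\|_{H^j}\leq c$, from \eqref{d2} if $j=1$ and from the previous step otherwise.

Write the momentum equation as
\begin{equation}\label{f1}
\vr\,\partial_t\vu+\A\vu=\vc{f},\qquad \vc{f}=-\vr\vu\cdot\Grad\vu-\Grad p .
\end{equation}
By \eqref{e1}, each component of $\vu$ vanishes somewhere, so $\|\vu\|_{L^\infty}\lesssim\|\Grad\vu\|_{L^\infty}$. Also $\|\vu\|_{L^\infty}\lesssim\mathcal{E}_j^{1/2}$, because $j+\alpha>2$. Moser's product and composition inequalities then give
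\begin{align}
\|\vc{f}\|_{H^j}&\lesssim\|\vu\|_{L^\infty}\|\vu\|_{H^{j+1}}+\|\Grad\vu\|_{L^\infty}\big(\|\vu\|_{H^j}+\|\vu\|_{L^\infty}\big)+\|\vr\|_{H^{j+1}}\nonumber\\
&\lesssim\big(1+\|\Grad\vu\|_{L^\infty}\big)\mathcal{E}_j^{1/2}. \label{f2}
\end{align}

For $|\beta|\leq j$, the $L^2$ norm of $[\partial^\beta,\vr]\partial_t\vu$ is bounded by
\[
c\|\Grad\vr\|_{L^q}\|\partial_t\vu\|_{L^{2q/(q-2)}}\quad\mbox{if }j=1,\qquad
c\|\vr\|_{H^j}\|\partial_t\vu\|_{H^{j-1/4}}\quad\mbox{if }j\geq2 .
\]
Since $q>d$, interpolation gives in both cases
\begin{equation}\label{f3}
\|[\partial^\beta,\vr]\partial_t\vu\|_{L^2}\leq\varepsilon\|\partial_t\vu\|_{H^j}+c_\varepsilon\|\partial_t\vu\|_{L^2}\quad\mbox{for every }\varepsilon>0 .
\end{equation}
We apply $\partial^\beta$ to \eqref{f1}, test by $\partial^\beta\partial_t\vu$, and sum over $|\beta|\leq j$. As $\vr$ is bounded away from zero, there is $c_2>0$ such that
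\begin{equation}\label{f4}
\ddt\sum_{|\beta|\leq j}\nA{\partial^\beta\vu}^2+c_2\|\partial_t\vu\|^2_{H^j}\lesssim\|\vc{f}\|^2_{H^j}+\|\partial_t\vu\|^2_{L^2}.
\end{equation}

Next, \eqref{f1} and \eqref{f3} imply
\[
\|\vu\|_{H^{j+2}}\leq\|\vu\|_{H^{j+2\alpha}}\lesssim1+\|\partial_t\vu\|_{H^j}+\|\vc{f}\|_{H^j}.
\]
The standard estimate for the continuity equation reads
\begin{equation}\label{f5}
\ddt\|\vr\|^2_{H^{j+1}}\lesssim\|\Grad\vu\|_{L^\infty}\|\vr\|^2_{H^{j+1}}+\|\vr\|_{L^\infty}\|\vu\|_{H^{j+2}}\|\vr\|_{H^{j+1}} .
\end{equation}
Adding \eqref{f4} and \eqref{f5}, and using \eqref{f2} and Young's inequality, we arrive at
\[
\ddt\mathcal{E}_j\lesssim\big(1+\|\Grad\vu\|^2_{L^\infty}\big)\mathcal{E}_j+\|\partial_t\vu\|^2_{L^2}.
\]
By \eqref{M5}, \eqref{d1}, and Gronwall's lemma, $\mathcal{E}_j$ is bounded. For $j=m$ this bound and \eqref{d1} give \eqref{M6}. Proposition \ref{PT} follows, and with it Theorem \ref{MT}.

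\begin{thebibliography}{99}

\bibitem{BFM}
D.~Basari\'c, E.~Feireisl, and H.~Mizerov\'a.
Conditional regularity for the Navier--Stokes--Fourier system with Dirichlet boundary conditions.
arXiv preprint, January 2023.

\bibitem{BrGa}
H.~Brezis and T.~Gallouet.
Nonlinear Schr\"odinger evolution equations.
{\em Nonlinear Anal.} {\bf 4}:677--681, 1980.

\bibitem{CGSS}
G.~Cao-Labora, J.~G\'omez-Serrano, J.~Shi, and G.~Staffilani.
Non-radial implosion for compressible Euler and Navier--Stokes in $\mathbb{T}^3$ and $\mathbb{R}^3$.
arXiv:2310.05325.

\bibitem{FaZi}
D.~Fang and R.~Zi.
On the well-posedness of inhomogeneous hyperdissipative Navier--Stokes equations.
{\em Discrete Contin. Dyn. Syst.} {\bf 33}:3517--3541, 2013.

\bibitem{Hoff}
D.~Hoff.
Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data.
{\em J. Differential Equations} {\bf 120}:215--254, 1995.

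\bibitem{LeXi}
Z.~Lei and Z.~Xin.
On scaling invariance and type-I singularities for the compressible Navier--Stokes equations.
arXiv:1710.02253.

\bibitem{LLY}
Q.~Li, Z.~Liang, and Z.~Ye.
Global large-data strong solutions to the 2D barotropic compressible Navier--Stokes equations with linear bulk viscosity.
arXiv:2611.29247.

\bibitem{JLL}
J.-L.~Lions.
{\em Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}.
Dunod, Paris, 1969.

\bibitem{PLL}
P.-L.~Lions.
{\em Mathematical topics in fluid mechanics, Vol.~2: Compressible models}.
Oxford University Press, 1998.

\bibitem{MRRS}
F.~Merle, P.~Rapha\"el, I.~Rodnianski, and J.~Szeftel.
On the implosion of a compressible fluid II: Singularity formation.
{\em Ann. of Math.} {\bf 196}:779--889, 2022.

\bibitem{NNS}
J.~Ne\v cas, A.~Novotn\'y, and M.~\v Silhav\'y.
Global solution to the compressible isothermal multipolar fluid.
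{\em J. Math. Anal. Appl.} {\bf 162}:223--241, 1991.

\bibitem{Stein}
E.~M.~Stein.
{\em Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}.
Princeton University Press, 1993.

\bibitem{SWZ}
Y.~Sun, C.~Wang, and Z.~Zhang.
A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations.
{\em J. Math. Pures Appl.} {\bf 95}:36--47, 2011.

\bibitem{Tao}
T.~Tao.
Global regularity for a logarithmically supercritical hyperdissipative Navier--Stokes equation.
{\em Anal. PDE} {\bf 2}:361--366, 2009.

\bibitem{VaKa}
V.~A.~Vaigant and A.~V.~Kazhikhov.
On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid.
{\em Siberian Math. J.} {\bf 36}:1108--1141, 1995.

\end{thebibliography}

\end{document}
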